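\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}

\def\s{\sigma}
\def\r{\rho}
\def\f{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\def\M{\mathcal{M}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\P{\mathcal{P}}
\def\ov{\overline}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\qed{$\blacktriangle$\medskip}

\begin{document}

\begin{center}
{\Large \bf Conjugacy of Sylow subloops in Moufang loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that, for every prime $p$, all maximal $p$-subloops of a finite Moufang loop are
conjugate by inner automorphisms, which confirms a conjecture of Grishkov and Zavarnitsine.
We also extend to Moufang loops the Frobenius congruence for the number of $p$-subgroups and,
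in the solvable case, Hall's conjugacy and embedding theorems. The proofs are independent of
the classification of finite simple groups.
\end{abstract}

\section{Introduction}

Once Lagrange's theorem was known for finite Moufang loops \cite{gz_lagr,gh}, the first Sylow
theorem was carried over to them by Grishkov and Zavarnitsine \cite{gz_syl}. Its statement has
to allow for the simple Paige loop $M(q)$, which has no elements of prime order $p$ when $p$
divides the factor $(q^2+1)/\gcd(2,q-1)$ of its order. A prime $p$ is called a {\it Sylow prime}
for a loop $M$ if this happens for no composition factor of $M$. The main theorem of
\cite{gz_syl} says that $M$ has a $p$-Sylow subloop exactly when $p$ is a Sylow prime. For
arbitrary $p$, that paper provides a {\it quasi-$p$-Sylow} subloop, i.\,e., a subloop whose order
is the product of the $p$-parts of the orders of those composition factors for which $p$ is a
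Sylow prime. Its authors conjectured that these subloops contain all $p$-subloops and are
conjugate by (inner) automorphisms, and they left open the question of their number.

Much of this was taken up by Gagola. For a Sylow prime $p$, he showed that each $p$-subloop lies
in a $p$-Sylow subloop \cite{gag_dev} and that the number of $p$-Sylow subloops is $1$ modulo $p$
\cite{gag_num}. The result closest to ours is in \cite{gag_conj}. It states that two $p$-Sylow
subloops of $M$ correspond to suitable conjugate $p$-subgroups of a group with triality for $M$,
and that the subloops themselves are conjugate by an automorphism if $M$ is simple or $|M|$ is
prime to $3$. To our knowledge, the general case has remained open. We settle it with no
restriction on the loop or the prime.

\begin{theoremL}\label{tha}
Let $M$ be a finite Moufang loop and let $p$ be a prime. Every $p$-subloop of $M$ lies in a
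quasi-$p$-Sylow subloop, and any two quasi-$p$-Sylow subloops of $M$ are conjugate by an inner
automorphism. In particular, they are isomorphic.
\end{theoremL}

The congruence of \cite{gag_num} can be extended to $p$-subloops of every possible order. For
groups, the case $A=1$ of the next result is a theorem of Frobenius.

\begin{theoremL}\label{thb}
Let $A$ be a $p$-subloop of a finite Moufang loop $M$, and suppose that $|A|\le p^k\le |P|$,
where $P$ is a maximal $p$-subloop of $M$. Then the number of subloops of order $p^k$ that
contain $A$ is congruent to $1$ modulo $p$.
\end{theoremL}

Hall subloops were studied by Glauberman \cite{gla} in Moufang loops of odd order, and Gagola
\cite{gag_hall} proved that they exist in every finite solvable Moufang loop. We obtain the
remaining parts of Hall's theorem.

\begin{theoremL}\label{thc}
Let $M$ be a finite solvable Moufang loop and let $\pi$ be a set of primes. Every $\pi$-subloop
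of $M$ lies in a Hall $\pi$-subloop, and any two Hall $\pi$-subloops of $M$ are conjugate by an
inner automorphism.
\end{theoremL}

As in the papers above, we work in a group $G$ with triality $S$ \cite{dor}. Instead of using a
composition series, we apply the familiar maximal intersection argument to the $S$-invariant
$p$-subgroups of $G$. This reduces conjugacy to a question about two elements of the loop, and
two elements generate a group. The prime $3$ needs an additional count, because the conjugating
element must be made to commute with $S$.

Another fact comes out of the proof. It was observed in \cite{gz_syl} that $G$ may have no
$S$-invariant $p$-Sylow subgroup even when $p$ is a Sylow prime. We show that this cannot happen
if $G=[G,S]$ (see (iv) of Theorem \ref{ext}).

The classification of finite simple groups is not used in proving the conjugacy of maximal
$p$-subloops, Theorems \ref{thb} and \ref{thc}, or the existence of $2$-Sylow and $3$-Sylow
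subloops. We do still need it, through the list of simple Moufang loops \cite{lie}, to identify
the order of a maximal $p$-subloop with the quasi-$p$-Sylow order for $p\ge 5$.

\section{Preliminaries}

Loops and groups are finite throughout, and mappings act on the right. In a group, we write
$x^y=y^{-1}xy$, $x^{-y}=(x^{-1})^y$, and $[x,y]=x^{-1}x^y$. For a set of primes $\pi$, the
$\pi$-part of an integer $n$ is denoted by $n_\pi$.

The following facts about a Moufang loop $M$ can be found in \cite{bru}. The translations
$L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ generate the {\it multiplication group} $Mlt(M)$, in which
the stabilizer of $1$ is the {\it inner mapping group} $\I(M)$. An {\it inner automorphism} is an
automorphism of $M$ that lies in $\I(M)$. Normal subloops are invariant under $\I(M)$, and an
equivalence relation preserved by $Mlt(M)$ is the partition into cosets of a normal subloop. Any
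two elements of $M$ generate a group ({\it diassociativity}). Consequently, all cycles of $L_x$
have length $|x|$, and $|x|$ divides $|M|$.

A {\it $\pi$-subloop} of $M$ is a subloop whose order is a $\pi$-number. It is a {\it Hall
$\pi$-subloop} (a {\it $p$-Sylow subloop}, if $\pi=\{p\}$) when its order is $|M|_\pi$. A {\it
maximal $p$-subloop} is one that lies in no larger $p$-subloop. The loop $M$ is {\it solvable} if
its composition factors have prime order. In this case, subloops and factor loops of $M$ are
solvable, and induction on the composition length shows that the order of a subloop
divides~$|M|$.

Our main result is as follows.

\begin{theorem}\label{main}
For every Moufang loop $M$ and every prime $p$, any two maximal $p$-subloops of $M$ are conjugate
by an inner automorphism.
\end{theorem}

We write $s_p(M)$ for the largest order of a $p$-subloop of $M$. By Theorem \ref{main}, it is the
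order of each maximal $p$-subloop.

\begin{corollary}\label{cor}
(i) If $M_1,\ldots,M_l$ are the composition factors of $M$, then
$s_p(M)=s_p(M_1)\cdots s_p(M_l)$.

(ii) If $M$ is solvable or $p\le 3$, then $s_p(M)=|M|_p$.
\end{corollary}

Both statements are proved in Section 4. By \cite{lie}, a simple Moufang loop is a group or some
$M(q)$. By \cite[Lemma 1]{gz_syl}, $s_p(M(q))$ equals $|M(q)|_p$ if $p$ is a Sylow prime for
$M(q)$ and equals $1$ otherwise. So (i) shows that the maximal $p$-subloops are precisely the
quasi-$p$-Sylow subloops. Theorem \ref{tha} and the existence theorems of \cite{gz_syl} follow.

\section{Groups with triality}

Let $S=\la\r,\s\mid \r^3=\s^2=(\r\s)^2=1\ra\cong S_3$ act on a group $G$, not necessarily
faithfully. We compute in the semidirect product $GS$. The group $G$ has {\it triality} $S$ if
$$[x,\s][x,\s]^\r[x,\s]^{\r^2}=1\quad\text{for all } x\in G.$$
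For such a group, we fix the notation
$$M=\M(G)=\{[x,\s]\mid x\in G\},\qquad C=C_G(\s),\qquad H=C_G(S).$$
An $S$-invariant subgroup is called an {\it $S$-subgroup}. The first lemma collects known facts;
see \cite{dor,gz_tri}.

\begin{lemma}\label{basic}
(i) If $m\in M$, then $m^\s=m^{-1}$, and $m$, $m^\r$, $m^{\r^2}$ commute pairwise.

(ii) The set $M$ is a Moufang loop of order $|G:C|$ under the operation
\begin{equation}\label{mult}
m.n=m^{-\r}\,n\,m^{-\r^2}=n^{-\r^2}\,m\,n^{-\r}.
\end{equation}
The powers of an element are the same in the loop and in the group.

(iii) Every finite Moufang loop is isomorphic to $\M(G)$ for a finite group $G$ with triality such
that $G=[G,S]$.
\end{lemma}

We have $[m^\r,\s]=m^{-\r}m^{-\r^2}=m$ for $m\in M$. Hence $\M(X)=M\cap X$ for every $S$-subgroup
$X$. Also, $\M(X)=1$ if and only if $X\le H$, since $S$ is generated by the conjugates of $\s$. If
$X$ is normal in $G$, then the natural map $M\to\M(G/X)$ is an epimorphism of loops with kernel
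$\M(X)$.

Following \cite{gz_mult}, let $G$ act on $M$ by $n*g=g^{-1}ng^\s$. This action is transitive. The
stabilizer of $1$ is $C$, and it acts by conjugation. By (\ref{mult}), the elements $m^\r$ and
$m^{\r^2}$ act as $L_m$ and $R_m$, and $H$ acts by automorphisms of the loop. For a subloop $L$ of
$M$, put $\G(L)=\la L^\r,L^{\r^2}\ra$.

\begin{lemma}\label{gl}
(i) $\G(L)$ is the least $S$-subgroup containing $L$. Moreover, $\M(\G(L))=L$,
$[\G(L),S]=\G(L)$, and $\G(M)=[G,S]$.

(ii) If $G=[G,S]$, then $G$ induces $Mlt(M)$ on $M$, $C$ induces $\I(M)$, and $H$ acts by inner
automorphisms.
\end{lemma}

{\it Proof.} The first claim follows from $m=m^{-\r}m^{-\r^2}$ and $m^\s=m^{-1}$. The orbit of $1$
under $\G(L)$ is $L$, so $\M(\G(L))=L$. Hence the $S$-subgroup $[\G(L),S]$ contains $L$ and equals
$\G(L)$. Finally, $\G(M)$ is the product of the normal subgroup $\la M\ra=[G,\s]$ and its images
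under $S$, which is $[G,S]$. Item (ii) is immediate from (i). \qed

The next lemma is essentially known \cite{gla,gw,gz_syl}. We include a proof to show what it
depends on.

\begin{lemma}\label{ploop}
Let $L$ be a subloop of $M$ whose elements have $p$-power order.

(i) $\G(L)$ is a $p$-group, $L$ is a $p$-subloop, and $|L|$ divides $|M|$.

(ii) The maximal subloops of $L$ are normal of index $p$, and the number of those containing a
given proper subloop is $1$ modulo $p$.
\end{lemma}

{\it Proof.} (i) Put $X=\G(L)$. This group is the product of the normal subgroup $[X,\s]=\la L\ra$
and its images under $S$, so it suffices to show that $\la L\ra$ is a $p$-group. For all $x\in X$,
the product $\s^x\s=[x,\s]$ is a $p$-element. If $p=2$, then $\s\in O_2(X\la\s\ra)$ by the
Baer--Suzuki theorem, and we are done.

If $p$ is odd, Glauberman's $Z^*$-theorem \cite{gla_z} gives $X=C_X(\s)O$, where $O=O_{2'}(X)$.
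For each prime $r$, choose a $\s$-invariant $r$-Sylow subgroup $T_r$ of $O$. If $r\ne p$ and
$t\in T_r$, then $[t,\s]$ is a $p$-element of $T_r$, so $T_r\le C_X(\s)$. Thus $X=C_X(\s)T_p$ and
$L\subseteq T_p$.

It follows that $|L|=|X:C_X(\s)|$ is a power of $p$. The orbit of $m\in M$ under $X$ has
$p$-power length and contains $L.m$, so its length is divisible by $|L|$. Hence $|L|$ divides
$|M|$.

(ii) Put $F=\M(\Phi(X))$. By (\ref{mult}), $L/F\cong\M(X/\Phi(X))$ is an elementary abelian group.
If a subloop $A$ of $L$ maps onto $L/F$, then $\G(A)\Phi(X)=X$, whence $\G(A)=X$ and $A=L$. So the
maximal subloops containing a proper subloop $A$ correspond to the hyperplanes of $L/F$ that
contain the proper subspace $AF/F$. \qed

\begin{lemma}\label{cauchy}
The number of subloops of order $p$ in a Moufang loop is either zero or congruent to $1$ modulo
$p$.
\end{lemma}

{\it Proof.} Suppose that there are $b>0$ such subloops, and let $x$ have order $p$. By
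diassociativity, $y\mapsto x^{-1}.y.x$ is a permutation of order dividing $p$ of the set
$\{y\mid y^p=1\}$. Its fixed points form an $L_x$-invariant set, so their number is divisible by
$p$. Hence $p$ divides the size $1+b(p-1)$ of the whole set. \qed

For $c\in C$, put $\f(c)=1*c^\r=c^{-\r}c^{\r^2}\in M$. This is a companion of the
pseudoautomorphism induced by $c$ \cite{gz_tri}. We have $\f(c)^{-\r^2}=c^{-\r}c$ and
$\f(c)^{-\r}=c^{-1}c^{\r^2}$, so (\ref{mult}) gives $n^c.\f(c)=n*c^\r$ for $n\in M$. Therefore
\begin{equation}\label{cocycle}
\f(c_1c_2)=\f(c_1)^{c_2}.\f(c_2)\qquad\text{for all } c_1,c_2\in C.
\end{equation}
Since $\s$ and $\s^{\r^{-1}}$ generate $S$, we also have
\begin{equation}\label{fibre}
\f(c_1)=\f(c_2)\quad\Longleftrightarrow\quad c_1c_2^{-1}\in H.
\end{equation}
For $m\in M$, the element $t_m=m^{-\r}m^{\r^2}$ lies in $C$ and acts as $L_m^{-1}R_m$. Its image
$t_m^\r=m^{-\r^2}m$ acts as $L_m^{-1}R_m^{-2}$, so that $\f(t_m)=m^{-3}$. Denote
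$K=K(G)=\f(C)$.

\begin{lemma}\label{comp}
(i) $|G:H|=|M|\,|K|$.

(ii) If $M$ has no elements of order $3$, then $K=M$.

(iii) If $G=[G,S]$, then $M$ has a normal subloop $M_3$ of $3$-power index such that $K$ is the
union of a $3$-power number of cosets of $M_3$.
\end{lemma}

{\it Proof.} Item (i) follows from (\ref{fibre}). Item (ii) holds because $K$ contains the set $D$
of all cubes of $M$.

(iii) The group $\I(M)$ is induced by conjugation in $G$, so it preserves $D$. For $v\in M$ and
$\alpha\in Mlt(M)$, we have $R_v\alpha R_{v\alpha}^{-1}\in\I(M)$, whence
$(D.v)\alpha=D.(v\alpha)$. Thus $Mlt(M)$ preserves the equivalence relation generated by
$v\sim d.v$, where $d\in D$, $v\in M$. Its classes are the cosets of a normal subloop
$M_3\supseteq D$. By Lemmas \ref{gl} and \ref{ploop}, both $M/M_3$ and $Mlt(M/M_3)$ have $3$-power
order.

By (\ref{cocycle}), $\f(t_{m^{-1}}c)=(m^c)^3.\f(c)$ for $m\in M$, $c\in C$. So $D.K\subseteq K$,
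and $K$ is a union of cosets of $M_3$. These cosets form an orbit of $C^\r$, which acts on $M/M_3$
as a subgroup of the $3$-group $Mlt(M/M_3)$. \qed

The following lemma allows us to use Sylow's theorem for groups inside the loop.

\begin{lemma}\label{two}
If $x,y\in M$ have $p$-power order, then there is $h\in H$ such that $x^h$ and $y$ lie in a common
$p$-subloop.
\end{lemma}

{\it Proof.} The subloop $\Gamma=\la x,y\ra$ of $M$ is a group. Let $P$ be a $p$-Sylow subgroup of
$\Gamma$ containing $y$. As $\Gamma/\Gamma'$ is a $p$-group, we have $\Gamma=\Gamma'P$. Hence
$\gamma^{-1}.x.\gamma\in P$ for some $\gamma\in\Gamma'$.

Let $Z$ consist of the elements of $\G(\Gamma)$ that fix $\Gamma$ pointwise under the action $*$.
Then $Z\le C$, and by (\ref{cocycle}) the map $\f:Z\to\Gamma$ is a group homomorphism. Take
$a,b\in\Gamma$ and put $z=[a^\r,b^{\r^2}]$. Left and right translations commute on the group
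$\Gamma$, so $z\in Z$. For the same reason, $z^\r=[a^{\r^2},b]$ acts on $\Gamma$ as
$[R_a,L_b^{-1}R_b^{-1}]=[R_a,R_b^{-1}]$. Thus $\f(z)=a^{-1}.b.a.b^{-1}$, which proves that
$\f(Z)\ge\Gamma'$.

Choose $z\in Z$ with $\f(z)=\gamma^3$ and put $h=t_\gamma z$. Then
$\f(h)=\gamma^{-3}.\gamma^3=1$, so $h\in H$ by (\ref{fibre}). Moreover,
$x^h=\gamma^{-1}.x.\gamma\in P$. \qed

\begin{lemma}\label{fusion}
Let $Q$ be an $S$-subgroup of $G$. Assume that one of the following holds:

(a) $3$ does not divide $|Q|$;

(b) $G=[G,S]$, $Q$ is a Hall $\pi$-subgroup of $G$ with $3\in\pi$, and either $\pi=\{3\}$ or $M$
is solvable.

\noindent Then every $g\in G$ with $S^g\le QS$ lies in $HQ$.
\end{lemma}

{\it Proof.} Put $L=\M(Q)$. We first show that the inclusion $K(Q)\subseteq K\cap L$ is an
equality. In case (a), $K(Q)=L$ by (ii) of Lemma \ref{comp}.

In case (b), $|L|$ divides $|M|$ and $|L\cap M_3|$ divides $|M_3|$, by Lemma \ref{ploop} or by
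solvability. Let $K$ consist of $3^a$ cosets of $M_3$. Each of them meets $L$ in at most
$|L\cap M_3|$ elements, so
$$|K\cap L|\le 3^a|L\cap M_3|\le 3^a|M_3|_\pi=|K|_\pi.$$
Applying (i) of Lemma \ref{comp} to $Q$ and to $G$, we obtain
$$|L|\,|K(Q)|=|Q:Q\cap H|\ge|G:H|_\pi=|M|_\pi|K|_\pi\ge|L|\,|K\cap L|.$$
Hence $K(Q)=K\cap L$ in this case as well.

Now let $S^g\le QS$. Then $[g,\s]$ lies in $QS\cap G=Q$ and hence in $L$. So $[g,\s]=[q,\s]$ for
some $q\in Q$. Replacing $g$ by $gq^{-1}$, we may assume that $g\in C$. Since also $[g,\r]\in Q$,
we have $\f(g)=[g,\r]^\r\in K\cap L=K(Q)$. By (\ref{fibre}), $g\in HQ$. \qed

\section{Proof of the theorem}

We prove Theorem \ref{main} in a stronger form that refers to groups with triality.

\begin{theorem}\label{ext}
Let $G$ be a group with triality, let $p$ be a prime, and let $\Omega$ be the set of maximal
$S$-invariant $p$-subgroups of $G$.

(i) The subgroups $QS$, $Q\in\Omega$, are conjugate under $G$.

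(ii) If $p=3$, then the members of $\Omega$ are $3$-Sylow subgroups of $G$.

(iii) If $p\ne3$ or $G=[G,S]$, then $H$ is transitive on $\Omega$, and the maximal $p$-subloops of
$M$ are precisely the subloops $\M(Q)$, $Q\in\Omega$.

(iv) If $p\ne 3$, then $|Q|=s_p(M)^2\,|H|_p$ for $Q\in\Omega$. If $G=[G,S]$ and $p$ is arbitrary,
then $G$ has an $S$-invariant $p$-Sylow subgroup if and only if $M$ has a $p$-Sylow subloop.
\end{theorem}

{\it Proof.} (i) Write $Q_1\approx Q_2$ if $Q_1S$ and $Q_2S$ are conjugate under $G$. Let $G$ be a
counterexample of least order. Choose $Q_1\not\approx Q_2$ in $\Omega$ so that $Y=Q_1\cap Q_2$ has
the largest possible order. Two cases arise.

(1) $Y\ne1$. Put $N=N_G(Y)$. For $i=1,2$, we have $Y<Q_i$, so the $S$-subgroup $N_{Q_i}(Y)$ is
larger than $Y$. Embed it in a maximal $S$-invariant $p$-subgroup $T_i$ of $N$, and embed $T_i$ in
some $Q_i^*\in\Omega$. Then $Q_i\cap Q_i^*>Y$, so $Q_i\approx Q_i^*$. Applying (i) to the smaller
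group $N/Y$, we find $n\in N$ with $(T_1S)^n=T_2S$.

Put $Q=(Q_1^*)^n$. The group $(Q_1^*S)^n$ contains $T_2S$. Hence $Q$ is $S$-invariant, it contains
$T_2$, and $QS=(Q_1^*S)^n$. If $X$ is an $S$-invariant $p$-subgroup containing $Q$, then
$S^n\le XS$, so $X^{n^{-1}}$ is $S$-invariant and contains $Q_1^*$. This forces $X=Q$. Thus
$Q\in\Omega$ and $Q\approx Q_1^*$. Since $Q\cap Q_2^*\ge T_2>Y$, we also have $Q\approx Q_2^*$.
Therefore $Q_1\approx Q_2$, a contradiction.

(2) $Y=1$. Now any two members of $\Omega$ with nontrivial intersection are equivalent. So, for a
nontrivial $S$-invariant $p$-subgroup $X$, all members of $\Omega$ containing $X$ belong to one
equivalence class, which we denote by $[X]$. This class does not change when $X$ is enlarged or
conjugated by an element of $H$.

If $\M(X)=1$, then $X$ contains a subgroup $Z\le H$ of order $p$. Otherwise, $X$ contains $\G(B)$
for a subloop $B$ of order $p$. All classes $[Z]$ coincide by Sylow's theorem in $H$. All classes
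$[\G(B)]$ coincide by Lemmas \ref{two} and \ref{ploop}. If subgroups of both kinds occur, then by
Lemma \ref{cauchy} a given $Z$ leaves some $B$ invariant. In that case $Z\G(B)$ is an
$S$-invariant $p$-subgroup, and $[Z]=[\G(B)]$. So there is only one class. As $Q_1$ and $Q_2$ are
nontrivial, this is again a contradiction.

(ii) Let $Q\in\Omega$ and $X=N_G(Q)/Q$. Then $X$ has no nontrivial $S$-invariant $3$-subgroups. So
$C_X(S)$ is a $3'$-group and, by Lemma \ref{ploop}, $\M(X)$ has no elements of order $3$. The
triality identity gives $m^3=1$ for all $m\in\M(C_X(\r))$. Hence this loop is trivial and
$C_X(\r)=C_X(S)$. Since $|X|\equiv|C_X(\r)|\pmod 3$, the order of $X$ is prime to $3$. Thus $Q$ is
$3$-Sylow in its normalizer and therefore in $G$.

(iii) Let $Q_1,Q_2\in\Omega$. By (i), $(Q_1S)^g=Q_2S$ for some $g\in G$. In view of (ii),
Lemma~\ref{fusion} applies to $Q_2$ and gives $g=hq$ with $h\in H$, $q\in Q_2$. Then $Q_1^h=Q_2$.
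In particular, the $p$-subloops $\M(Q)$, $Q\in\Omega$, all have the same order. Every $p$-subloop
$P$ lies in one of them, because $\G(P)$ is an $S$-invariant $p$-subgroup. This proves the second
claim.

(iv) Let $p\ne3$ and $Q\in\Omega$. A $p$-Sylow subgroup of $H$ lies in a member of $\Omega$, so
$|Q\cap H|=|H|_p$ by (iii). Lemma \ref{comp} gives $|Q:Q\cap H|=|\M(Q)|^2=s_p(M)^2$, and the
formula follows. If $G=[G,S]$, the same lemma gives $|K|_p=|M|_p$, whence $|G|_p=|M|_p^2\,|H|_p$.
So $Q$ is $p$-Sylow if and only if $s_p(M)=|M|_p$.

For $p=3$, both conditions always hold. Indeed, $Q$ is $3$-Sylow by (ii), and
$|\M(Q)|=|Q:Q\cap C|$ is at least $|G:C|_3=|M|_3$ and divides $|M|$. \qed

To deduce Theorem \ref{main}, write $M=\M(G)$ with $G=[G,S]$. By (iii), $H$ is transitive on the
maximal $p$-subloops, and by Lemma \ref{gl} it acts by inner automorphisms.

\medskip
{\it Proof of Corollary \ref{cor}.} (i) It suffices to show that $s_p(M)=s_p(N)s_p(M/N)$ for a
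normal subloop $N$. Let $P$ be a maximal $p$-subloop of $M$. Inner automorphisms preserve $N$, so
$|P\cap N|=s_p(N)$ by Theorem \ref{main}. Hence $s_p(M)\le s_p(N)s_p(M/N)$.

For the reverse inequality, we may replace $M$ by the preimage of a maximal $p$-subloop of $M/N$.
So assume that $M/N$ is a $p$-loop. If $P$ does not map onto $M/N$, then $P$ lies in a normal
subloop $M_0\ge N$ of index $p$ by Lemma \ref{ploop}. By Theorem \ref{main}, $M_0$ contains all
$p$-elements of $M$. This is impossible, since every element of $M/N$ is the image of a
$p$-element. Thus $|P|=s_p(N)\,|M/N|$.

(ii) The solvable case follows from (i), and the case $p=3$ was settled in the proof of (iv) above.
Let $p=2$. By (i), we may assume that $M$ is simple of even order. Write $M=\M(G)$ with $G=[G,S]$.
Then $M_3=M$ and $|G:H|=|M|^2$ by Lemma \ref{comp}. This means that $G$ acts transitively by
conjugation on the set of pairs $\s^G\times(\s^\r)^G$.

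Take $Q\in\Omega$, put $N=N_G(Q)$, and let $T/Q$ be a $2$-Sylow subgroup of $N/Q$. The loop
$\M(N/Q)$ has no involutions, so inversion fixes only its identity, and its order is odd. This order
is the number of $N/Q$-conjugates of $\s$, and also of $\s^\r$. Hence $T/Q$ centralizes a conjugate
of each. It follows that $T$ is normalized by an element of $\s^G$ and an element of $(\s^\r)^G$,
and so by $S^g$ for some $g\in G$. Then $T^{g^{-1}}$ is $S$-invariant, and $|T|\le|Q|$ by (i) of
Theorem \ref{ext}. Thus $Q$ is $2$-Sylow in $G$, and (iv) of that theorem applies. \qed

For $p=3$, the transitivity of $H$ on $\Omega$ can fail when $G\ne[G,S]$. For example, let $W$ be
the regular module of $\Gamma=A_4$ over the field of order $3$. Let $S$ permute the coordinates of
$(W\rtimes\Gamma)^3$, which makes it a group with triality. This group has a section
$\widetilde G=A\rtimes\Gamma$, where $A$ is $W^3$ modulo the diagonal and $\Gamma$ acts diagonally.
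Here $C_{\widetilde G}(S)=\Gamma$, and $A_0=[\widetilde G,S]$ is the kernel of the coordinate sum
$A\to W$. Choose $a\in A$ whose coordinate sum has trivial stabilizer in $\Gamma$, and put
$G=A_0\Gamma^a$. Then $H=G\cap\Gamma=1$, whereas $G$ has four $3$-Sylow subgroups. All of them
contain $A_0$ and so are $S$-invariant.

\section{The number of $p$-subloops}

By Theorem \ref{main}, the number of maximal $p$-subloops of $M$ divides the order of the group of
inner automorphisms. It need not divide $|M|$: the loop $M(2)$ of order $120$ has $28$ subloops of
order $3$. We determine this number modulo $p$ by an inclusion--exclusion argument in the spirit
of P.~Hall's enumeration principle.

Let $G$ and $\Omega$ be as in Theorem \ref{ext}. For an $S$-invariant $p$-subgroup $Y$, let $f(Y)$
be the number of members of $\Omega$ that contain $Y$. All congruences in this section are modulo
$p$.

\begin{pro}\label{count}
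$f(Y)\equiv1$ for every $S$-invariant $p$-subgroup $Y$ of $G$.
\end{pro}

{\it Proof.} For a group $X$ with triality, let $\P(X)$ be the set of pairs $(Z,B)$, where
$Z\le C_X(S)$ is a subgroup of order $1$ or $p$, and $B\le\M(X)$ is a $Z$-invariant subloop of order
$1$ or $p$. Put $\varepsilon(Z,B)=(-1)^e$, where $|Z||B|=p^e$, and let $\chi(X)$ be the sum of
$\varepsilon$ over $\P(X)$.

Suppose that $C_X(S)$ has $a$ subgroups of order $p$ and $\M(X)$ has $b$ subloops of order $p$. The
number of these subloops left invariant by a given $Z$ is congruent to $b$. Hence
$\chi(X)\equiv(1-a)(1-b)$. If $X$ has a nontrivial $S$-invariant $p$-subgroup, then $a>0$ or $b>0$,
and Lemma \ref{cauchy} gives $\chi(X)\equiv0$.

We now use downward induction on $|Y|$. The claim is clear for $Y\in\Omega$, so let
$Y\notin\Omega$ and put $X=N_G(Y)/Y$. For $(Z,B)\in\P(X)$, let $Y_{Z,B}$ be the preimage of
$Z\G(B)$ in $N_G(Y)$. It is an $S$-invariant $p$-subgroup, larger than $Y$ unless $Z=B=1$. A member
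$Q\ge Y$ of $\Omega$ contains $Y_{Z,B}$ exactly when $(Z,B)\in\P(N_Q(Y)/Y)$. Therefore
$$\sum_{(Z,B)\in\P(X)}\varepsilon(Z,B)\,f(Y_{Z,B})=\sum_{Y\le Q\in\Omega}\chi(N_Q(Y)/Y).$$
Each $N_Q(Y)/Y$ is a nontrivial $S$-invariant $p$-subgroup of $X$. So the right-hand side is
congruent to $0$, and so is $\chi(X)$. By induction, the left-hand side is congruent to
$f(Y)-1+\chi(X)$. \qed

{\it Proof of Theorem \ref{thb}.} Write $M=\M(G)$ with $G=[G,S]$. For a $p$-subloop $A$, let $n(A)$
be the number of maximal $p$-subloops containing it. A group $Q\in\Omega$ contains $\G(A)$ exactly
when $\M(Q)\ge A$. By (iii) of Theorem \ref{ext}, we get $f(\G(A))=\sum_P f(\G(P))$, where $P$ runs
over the maximal $p$-subloops containing $A$. Proposition~\ref{count} now gives $n(A)\equiv1$.

For a subloop $L\ge A$, let $\nu(L)$ be the number of subloops $B$ of order $p^k$ with
$A\le B\le L$. We claim that $\nu(L)\equiv1$ if $L$ is a $p$-subloop of order at least $p^k$. This
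is clear when $|L|=p^k$. Otherwise, count the pairs $B\le L_0$, where $L_0$ is a maximal subloop of
$L$ containing $A$. By (ii) of Lemma \ref{ploop} and induction on $|L|$, we obtain
$\nu(L)\equiv\sum_{L_0}\nu(L_0)\equiv\sum_{L_0}1\equiv1$.

Finally, counting the pairs $B\le P$ with $P$ a maximal $p$-subloop, we have
$$\nu(M)\equiv\sum_B n(B)=\sum_{P\ge A}\nu(P)\equiv n(A)\equiv1.\qquad\blacktriangle$$

\section{Hall subloops of solvable loops}

In this section, we pass from Sylow to Hall subloops by means of the Frattini argument. Note that
$\M(G)$ is solvable whenever $G$ is, since an abelian group with triality gives an abelian group as
its loop. We first need a converse, which for loops of odd order goes back to \cite{gla}.

\begin{lemma}\label{solv}
If $G=[G,S]$ and $M$ is a solvable $\pi$-loop, then $G$ is a solvable $\pi$-group.
\end{lemma}

{\it Proof.} Let $U$ be a minimal normal $S$-subgroup of $G\ne1$. By induction, $G/U$ is a solvable
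$\pi$-group.

If $\M(U)=1$, then $U$ is centralized by all conjugates of $S$, and these generate $GS$. So $U$ is
central of prime order. This prime lies in $\pi$, for otherwise $G=U\times O_\pi(G)$ and
$[G,S]<G$.

If $\M(U)\ne1$, then $\M(U)$ has a factor loop of prime order $r\in\pi$. The group $[U,S]$ induces
$Mlt(\M(U))$, so it has a factor group of order $r$. As $[U,S]$ is normal in $U$, the group $U$ is
not a direct product of nonabelian simple groups. Hence it is an elementary abelian
$r$-group. \qed

\begin{lemma}\label{hconj}
Let $Q_1$, $Q_2$ be $S$-invariant Hall $\pi$-subgroups of a solvable group $G$ with triality. Then
$Q_1S$ and $Q_2S$ are conjugate under $G$. If $G=Q_1V$ for a normal $\pi'$-subgroup $V$, then
$Q_2=Q_1^v$ for some $v\in C_V(S)$.
\end{lemma}

{\it Proof.} By induction on $|G|$, we may assume in the first claim that $O_\pi(G)=1$ and that $G$
is not a $\pi'$-group. Put $V=O_{\pi'}(G)$ and choose $p\in\pi$ with $W/V=O_p(G/V)\ne1$. The groups
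$Y_i=Q_i\cap W$ are $S$-invariant $p$-Sylow subgroups of $W$. By (i) of Theorem \ref{ext},
$(Y_1S)^w=Y_2S$ for some $w\in W$. Then $(Q_1S)^w$ contains $S$, so $Q_1^w$ is $S$-invariant and
$(Q_1S)^w=Q_1^wS$. Both $Q_1^w$ and $Q_2$ lie in the proper $S$-subgroup $N_G(Y_2)$, and induction
applies.

In the second claim, $V=O_{\pi'}(G)$ is $S$-invariant, and the conjugating element can be chosen in
$V$. If $(Q_1S)^v=Q_2S$ with $v\in V$, then $S^v\le Q_2S\cap VS=S$. Hence $v\in C_V(S)$. \qed

Let $G$ be solvable and let $r\ne3$ be a prime. By (iv) of Theorem \ref{ext} and Corollary
\ref{cor}, $G$ has an $S$-invariant $r$-Sylow subgroup if and only if
\begin{equation}\label{crit}
|G|_r=|M|_r^2\,|H|_r.
\end{equation}
By Lemma \ref{comp}, this condition holds whenever $G$ is a $3'$-group. We call $G$ {\it
admissible} if either $3\in\pi$ or $G$ has an $S$-invariant $r$-Sylow subgroup for every $r\in\pi$.

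\begin{lemma}\label{hemb}
In an admissible solvable group $G$ with triality, every $S$-invariant $\pi$-subgroup $Q$ lies in an
$S$-invariant Hall $\pi$-subgroup.
\end{lemma}

{\it Proof.} We use induction on $|G|$. Admissibility passes to factor groups by normal
$S$-subgroups, so we may assume that $O_\pi(G)=1$ and that $G$ is not a $\pi'$-group. Define $V$,
$W$, and $p$ as in the previous proof. The group $W$ has an $S$-invariant $p$-Sylow subgroup. This
follows from admissibility if $3\notin\pi$, and from (ii) of Theorem \ref{ext} if $p=3$. In the
remaining case, $W$ is a $3'$-group and (\ref{crit}) applies.

(1) Suppose that $Q$ normalizes an $S$-invariant $p$-Sylow subgroup $Y$ of $W$. Then $N=N_G(Y)$ is a
proper $S$-subgroup containing $Q$, and $G=VN$ by the Frattini argument. Hence $|N|_\pi=|G|_\pi$.
Both $\M(N)$ and $M$ map onto $\M(G/V)$ with kernels of $\pi'$-order, so $|\M(N)|_\pi=|M|_\pi$.

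If $h\in H$, then Lemma \ref{hconj}, applied to $W$, gives $Y^h=Y^v$ with $v\in C_V(S)$. Thus
$H=C_N(S)C_V(S)$ and $|C_N(S)|_\pi=|H|_\pi$. By (\ref{crit}), $N$ is admissible, and the claim for
$Q$ follows by induction. Taking $Q=1$, we see in particular that $G$ has an $S$-invariant Hall
$\pi$-subgroup $Q_0$.

(2) Suppose that $WQ=G$. Then $G=VQ_0$, so $Q$ and $Q_0\cap VQ$ are $S$-invariant Hall
$\pi$-subgroups of $VQ$. By Lemma \ref{hconj}, $Q\le Q_0^v$ for some $v\in C_V(S)$, as required.

(3) Suppose that $WQ<G$. We check that $WQ$ is admissible, and for this we may assume that
$3\notin\pi$. Then $Q$ is a $3'$-group, so it has an $S$-invariant $r$-Sylow subgroup $Q_r$ for each
$r\in\pi$. For $r\ne p$, this subgroup is $r$-Sylow in $WQ$. Embed $Q_p$ in a maximal $S$-invariant
$p$-subgroup $T$ of $WQ$. By (iii) of Theorem \ref{ext}, $T$ contains a $p$-Sylow subgroup of $W$.
It also maps onto a $p$-Sylow subgroup of $WQ/W$, so it is $p$-Sylow in $WQ$.

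By induction, $Q$ lies in an $S$-invariant Hall $\pi$-subgroup $Q^*$ of $WQ$. Then $Q$ normalizes
$Q^*\cap W$, and we are in case (1). \qed

{\it Proof of Theorem \ref{thc}.} Write $M=\M(G)$ with $G=[G,S]$. The group $G$ is solvable by Lemma
\ref{solv}, and it is admissible by Corollary \ref{cor} and (iv) of Theorem \ref{ext}. Let $L$ be a
$\pi$-subloop. By Lemma \ref{solv}, $\G(L)$ is a $\pi$-group, so by Lemma \ref{hemb} it lies in an
$S$-invariant Hall $\pi$-subgroup $Q$. The order $|Q:Q\cap C|$ of $\M(Q)$ is a $\pi$-number that is
at least $|M|_\pi$ and divides $|M|$. Hence $\M(Q)$ is a Hall $\pi$-subloop containing $L$.

In particular, any two Hall $\pi$-subloops have the form $\M(Q_1)$ and $\M(Q_2)$ for $S$-invariant
Hall $\pi$-subgroups $Q_1$ and $Q_2$. By Lemma \ref{hconj}, $(Q_1S)^g=Q_2S$ for some $g\in G$, and
by Lemma \ref{fusion} we may take $g\in H$. This element induces an inner automorphism of $M$ that
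maps $\M(Q_1)$ onto $\M(Q_2)$. \qed

\end{document}
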